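# A short proof of inversion of adjunction for Mather–Jacobian discrepancies in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Ishii–Reguera inversion of adjunction theorem. One elementary lemma replaces the theory of cylinders in arc spaces: if a Jacobian determinant of derivations along a single arc is nonzero, then the arc defines a divisorial valuation, and the order of the determinant bounds its Mather log discrepancy. Adjunction then follows from Cramer's rule. Its inverse follows from Krull's height theorem and Newton's method.

## 1. Introduction

### The theorem

Let $k$ be a perfect field of any characteristic. A *variety* is a reduced, pure-dimensional $k$-scheme of finite type. Let $X$ be a variety of dimension $d$, with Jacobian ideal $\mathcal J_X=\operatorname{Fitt}_d\Omega_{X/k}$.

A *prime divisor over $X$* is a prime divisor $E$ on a normal variety that is proper and birational over an irreducible component of $X$. Its *centre* $\eta\in X$ is the image of its generic point. The local ring $\mathcal O_E$ at that generic point is a discrete valuation ring (DVR), and $\Omega_{\mathcal O_E/k}$ is free of rank $d$. Put

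$$\hat k_E=\min_{g_1,\dots,g_d\in\mathcal O_{X,\eta}}\operatorname{ord}_E(dg_1\wedge\dots\wedge dg_d),\qquad j_E=\operatorname{ord}_E\mathcal J_X .$$

For a finite formal product $\mathfrak a=\prod\mathfrak a_i^{n_i}$ of coherent ideals with real exponents $n_i\ge0$, put

$$a(E;X,\mathfrak a)=\hat k_E+1-j_E-\sum n_i\operatorname{ord}_E\mathfrak a_i .$$

Factors with exponent $0$ are omitted. For a set $S$ of non-generic points of $X$, define

$$\operatorname{mld}_{\rm MJ}(S;X,\mathfrak a)=\inf\{\,q\,a(E;X,\mathfrak a)\ :\ q\in\mathbb Z_{\ge1},\ E\text{ has centre in }S\,\}.\tag{1}$$

The factor $q$ encodes the usual rule that a negative infimum counts as $-\infty$; the appendix compares conventions. On a smooth variety $j_E=0$ and $\hat k_E$ is the ordinary discrepancy $k_E$, and we write $\operatorname{mld}$.

**Theorem.** *Let $X$ be a closed subvariety of codimension $c$ in a smooth variety $A$, with ideal $I_X$. Let $\mathfrak a$ be a formal product as above on $A$. For every set $S$ of non-generic points of $X$,*

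$$\operatorname{mld}_{\rm MJ}(S;X,\mathfrak a\mathcal O_X)=\operatorname{mld}(S;A,\mathfrak a\,I_X^{\,c}).$$

Taking $S$ to be a closed subset, or a single not necessarily closed point, gives the two formulas of Ishii and Reguera [IR, Theorem 3.23].

### Previous proofs

In characteristic zero, Ein, Mustață and Yasuda [EMY] treated normal hypersurfaces, and Ein and Mustață [EM04] treated normal local complete intersections. Kawakita [Ka] and Ein–Mustață [EM09] treated $\mathbb Q$-Gorenstein subvarieties. The Mather–Jacobian statement is due independently to de Fernex–Docampo [dFD14] and Ishii [Is]. Zhu [Zh] extended the correspondence between cylinders and divisors on smooth varieties to positive characteristic. Ishii and Reguera proved the theorem over every algebraically closed field.

Their proof rests on five results:

1. The Denef–Loeser fibration theorem, used to define the codimension of a cylinder in the arc space of a singular variety ([DL]; [IR, Proposition 3.7]).
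2. The birational transformation rule and the resulting formula for the codimension of a maximal divisorial set ([DL], [dFEI]; [IR, Lemma 3.12, Theorem 3.13]).
3. The divisoriality of valuations defined by cylinders, proved by a terminating sequence of blow-ups ([IR, Lemma 3.14, Corollary 3.16]).
4. A codimension estimate for cylinders in a complete intersection ([EM09, Lemma 8.4]).
5. An inclusion between Jacobian and residual ideals ([EM09, Corollary 9.2]).

Later, de Fernex–Docampo [dFD20] and Chiu–de Fernex–Docampo [CdFD, §11] gave more direct treatments of the second and third results, through the differentials and local rings of the arc space. The most concise account of the hard inequality that I know is [dFW, Theorem 3.1]. It concerns complete intersections in characteristic zero and quotes the second, third and fourth results.

### What is new

The contribution of this paper is the proof. It uses none of the five results, no resolution of singularities and no arc space. It uses individual arcs and finite jet schemes of smooth varieties. Everything beyond textbook algebra and algebraic geometry is proved below.

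The simplification comes from bounding discrepancies directly by determinants (Lemma 1). No codimension has to be computed exactly or shown to stabilise. One-sided rank estimates suffice, and these are unaffected by inseparability.

Several ideas are borrowed. Section 5 retains the outline of [EM09] and [IR]: take the closure of the jets through a divisor, use a constant jet, minimise the order of $\mathcal J_X$, and count the equations of a complete intersection. Studying jets through Jacobian matrices modulo $t^s$ and Hensel's lemma is familiar from [DL], [dFD14] and [dFD20]. Lemma 1 combines Nakayama's lemma with Zariski's characterisation of divisorial valuations and the classical logarithmic ramification inequality.

## 2. Two lemmas

Throughout, $L$ denotes a finitely generated field extension of $k$. We write $R=L[[t]]$ and $R_s=R/t^sR$. Since $k$ is perfect, $L$ has a separating transcendence basis, so $\dim_L\operatorname{Der}_kL=\operatorname{trdeg}_kL$.

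An *arc* on $X$ is a $k$-morphism $\gamma:\operatorname{Spec}R\to X$, for some such $L$. Its *centre* is the image of the closed point. We write $g(\gamma)\in R$ for the pull-back of a function $g$, and $\operatorname{ord}_\gamma g$ for its order in $t$.

A $k$-derivation of $R$ is *logarithmic* if it preserves $tR$, and hence every $t^qR$. Examples are $t\,\partial/\partial t$ and the elements of $\operatorname{Der}_kL$ acting on coefficients.

**Parameters.** Let $O\supset k$ be a DVR whose residue field $\kappa$ is finitely generated over $k$. By *parameters* of $O$ we mean a uniformiser $u_1$ together with lifts $u_2,\dots,u_r$ of a separating transcendence basis of $\kappa/k$. They are algebraically independent over $k$. The conormal sequence gives

$$\Omega_{O/k}=\sum_{j=1}^r O\,du_j+u_1\Omega_{O/k}.\tag{2}$$

If $O=\mathcal O_E$, then $r=d$ and the $du_j$ form a basis of $\Omega_{O/k}$.

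**The arc of a divisor.** For $O=\mathcal O_E$, Hensel's lemma extends $k(u_2,\dots,u_d)$ to a coefficient field of the completion. Thus $\widehat O=\kappa[[t]]$ with $t=u_1$. This defines an arc $\gamma_E$ with $\operatorname{ord}_{\gamma_E}=\operatorname{ord}_E$. The logarithmic derivations $\delta_1=t\,\partial/\partial t$ and $\delta_i=\partial/\partial u_i$, for $2\le i\le d$, satisfy

$$\operatorname{ord}_t\det\big(\delta_i\,g_j(\gamma_E)\big)=\operatorname{ord}_E(dg_1\wedge\dots\wedge dg_d)+1.\tag{3}$$

The key lemma is a converse.

**Lemma 1.** *Let $\gamma$ be an arc on a $d$-dimensional variety $X$, with non-generic centre $\eta$. Let $x_1,\dots,x_d\in\mathcal O_{X,\eta}$, and let $\delta_1,\dots,\delta_d$ be logarithmic derivations of $R$ with*

$$b:=\operatorname{ord}_t\det\big(\delta_i\,x_j(\gamma)\big)<\infty .$$

*Then $\operatorname{ord}_\gamma=q\operatorname{ord}_E$ for an integer $q\ge1$ and a prime divisor $E$ over $X$ with centre $\eta$. Moreover, $q(\hat k_E+1)\le b$.*

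*Proof.* Let $\zeta\in X$ be the image of the generic point of $\operatorname{Spec}R$, and let $K=k(\zeta)\subset L((t))$. Since the determinant is nonzero, the $dx_j$ are linearly independent in $\Omega_{K/k}$. Hence $\operatorname{trdeg}_kK=d$, and $K$ is the function field of a component $X'$ of $X$.

As $\eta\ne\zeta$, the ring $O=K\cap R$ is a DVR. Its residue field is a subfield of $L$, so it is finitely generated over $k$. Choose parameters $u_1,\dots,u_r$ of $O$; then $r\le d$.

Let $V\subset R^d$ be the $R$-module spanned by the vectors $\delta g=(\delta_1g,\dots,\delta_dg)$ for $g\in O$. It is finitely generated, and (2) gives $V=\sum_jR\,\delta u_j+tV$. By Nakayama's lemma, $V$ is generated by $r$ elements. But $V$ contains the $d$ independent vectors $\delta x_j$. Thus $r=d$.

Let $Y$ be the normalised closure of the graph of

$$(u_2,\dots,u_d):X'\dashrightarrow(\mathbb P^1)^{d-1}.$$

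The centre of $O$ on $Y$ is not the generic point, and $u_2,\dots,u_d$ have algebraically independent residues there. It is therefore the generic point of a prime divisor $E$. Since $O$ dominates the DVR $\mathcal O_E$ of $K$, the two rings are equal. So $\operatorname{ord}_\gamma=q\operatorname{ord}_E$, where $q=\operatorname{ord}_tu_1$.

Finally, write $dx_1\wedge\dots\wedge dx_d=g\,du_1\wedge\dots\wedge du_d$, so that $\operatorname{ord}_Eg\ge\hat k_E$. Then $\det(\delta_ix_j)=g\det(\delta_iu_j)$, and every $\delta_iu_1$ lies in $t^qR$. Hence $b\ge q\hat k_E+q$. ∎

**Lemma 2.**

*(a) For an $n\times n$ matrix $P$ over $R$, the kernel of $P$ on $R_s^n$ has $L$-dimension at most $\operatorname{ord}_t\det P$.*

*(b) Let $V\subset R^n$ be an $L$-subspace whose image in $R_s^n$ has codimension at most $b$, where $b<s$. Then $V$ contains $n$ vectors whose determinant has order at most $b$.*

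*Proof.* Recall that $\dim_L R^n/PR^n=\operatorname{ord}_t\det P$.

(a) The kernel has the same dimension as the cokernel, which is a quotient of $R^n/PR^n$.

(b) The module $Q=R^n/RV$ is a direct sum of cyclic modules, and $\dim_LQ/t^sQ\le b<s$. So every summand has length less than $s$, and $\dim_LQ\le b$. Hence $RV$ is free of rank $n$. By Nakayama's lemma it has a basis contained in $V$. The determinant of this basis has order $\dim_LQ$. ∎

## 3. Reduction to a local statement

If $c=0$, then $X$ is open in $A$ and the theorem is trivial. Assume $c\ge1$, put $N=d+c$, and fix a non-generic point $\eta\in X$. To study divisors with centre $\eta$, we may shrink $A$ around $\eta$. So assume that $A$ is affine and has étale coordinates $z=(z_1,\dots,z_N):A\to\mathbb A^N$.

**Proposition.** *Let $\ell\ge1$ be an integer. Below, $E$ and $F$ denote prime divisors over $X$ and over $A$ respectively, both with centre $\eta$.*

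*(i) For every $E$ there are $F$ and an integer $q\ge1$ such that*

$$q\,a(F;A,I_X^c)\le a(E;X),\qquad q\operatorname{ord}_Fg\ge\min\{\ell,\operatorname{ord}_Eg\}\quad\text{for all }g\in\mathcal O(A).$$

*(ii) For every $F$ there are $E$ and an integer $q\ge1$ such that*

$$q\,a(E;X)\le a(F;A,I_X^c),\qquad q\operatorname{ord}_Eg\ge\min\{\ell,\operatorname{ord}_Fg\}\quad\text{for all }g\in\mathcal O(A).$$

*Proof of the Theorem.* Let $F$ have centre in $S$, and let $p\ge1$ be an integer. By (ii) and (1), for every $\ell$,

$$\operatorname{mld}_{\rm MJ}(S;X,\mathfrak a\mathcal O_X)\le p\Big(a(F;A,I_X^c)-\sum n_i\min\{\ell,\operatorname{ord}_F\mathfrak a_i\}\Big).$$

Let $\ell\to\infty$, and then take the infimum over $p$ and $F$. This gives the inequality $\le$ in the Theorem. The same argument with (i) gives $\ge$. ∎

Both parts of the Proposition use the following notation.

**Translating an arc.** Let $\gamma$ be an arc on $A$, and let $v\in t^rR^N$ with $r\ge1$. Since $z$ is étale, there is a unique arc $\gamma+v$ that is congruent to $\gamma$ modulo $t^r$ and has coordinates $z(\gamma)+v$. Writing subscripts for partial derivatives, we have Taylor's formula

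$$g(\gamma+v)\equiv g(\gamma)+g_z(\gamma)\,v\pmod{t^{2r}}.\tag{4}$$

Indeed, $g\mapsto g(\gamma+v)-g(\gamma)$ is a derivation modulo $t^{2r}$.

**Adapted equations.** The ideal $\mathcal J_X$ is generated by the $c\times c$ Jacobian minors of $c$-tuples of elements of $I_X$. Let $\alpha$ be an arc on $X$ with $e=\operatorname{ord}_\alpha\mathcal J_X<\infty$. We can then choose $f=(f_1,\dots,f_c)$ in $I_X$, and split $z$ into $x=(x_1,\dots,x_d)$ and $y=(y_1,\dots,y_c)$, so that

$$\Delta:=\det f_y\quad\text{satisfies}\quad\operatorname{ord}_\alpha\Delta=e .$$

We call $(f,x,y)$ *adapted* to $\alpha$.

## 4. From $X$ to $A$: proof of (i)

Let $\alpha=\gamma_E$, with coefficient field $\kappa$ and derivations $\delta_1,\dots,\delta_d$ as in (3). The number $e=j_E$ is finite because $X$ is generically smooth. Choose $(f,x,y)$ adapted to $\alpha$.

By Cramer's rule, each entry of $f_y^{-1}f_x$ is, up to sign, a Jacobian minor divided by $\Delta$. The same holds for $g_yf_y^{-1}$ when $g\in I_X$. So all these entries, restricted to $X$, lie in $\mathcal O_E$. Since $dy=-f_y^{-1}f_x\,dx$ in $\Omega_{\mathcal O_E/k}$, it follows that

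$$\hat k_E=\operatorname{ord}_E(dx_1\wedge\dots\wedge dx_d).$$

Take $s=2e+\ell$ and indeterminates $w=(w_1,\dots,w_c)$. Over $L=\kappa(w)$, define an arc on $A$ by

$$\gamma=\alpha+\big(0,\ t^sf_y(\alpha)^{-1}w\big).$$

The displacement has order at least $s-e=e+\ell$. Hence $\gamma$ has centre $\eta$, and $\operatorname{ord}_\gamma g\ge\min\{\ell,\operatorname{ord}_Eg\}$ for all $g$. For $g\in I_X$, formula (4) gives

$$g(\gamma)\equiv t^s(g_yf_y^{-1})(\alpha)\,w\equiv0\pmod{t^s}.$$

Thus $\operatorname{ord}_\gamma I_X\ge s$.

Extend the $\delta_i$ by $\delta_iw=0$. Apply the $N$ logarithmic derivations $\delta_1,\dots,\delta_d,\partial/\partial w_1,\dots,\partial/\partial w_c$ to $z(\gamma)$. Since $x(\gamma)=x(\alpha)$ does not involve $w$, the resulting matrix is block triangular. Its determinant is

$$\det\big(\delta_i\,x_j(\alpha)\big)\cdot t^{cs}/\Delta(\alpha),$$

which has order $\hat k_E+1+cs-e$ by (3). Lemma 1, applied to $A$, gives $\operatorname{ord}_\gamma=q\operatorname{ord}_F$ with

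$$q(k_F+1)\le a(E;X)+cs\le a(E;X)+cq\operatorname{ord}_FI_X .$$

This proves (i). ∎

## 5. From $A$ to $X$: proof of (ii)

Let $A^{[s]}$ be the scheme of jets modulo $t^s$ on $A$. Its $T$-points are the $T[t]/(t^s)$-points of $A$, for $k$-algebras $T$. The étale coordinates identify $A^{[s]}$ with $A\times\mathbb A^{N(s-1)}$, and the truncation maps with projections. Every jet over $L$ lifts to an arc on $A$. For $g\in\mathcal O(A)$, the $s$ coefficients of $g$ along a jet are regular functions on $A^{[s]}$.

The coefficients of $z$ are étale coordinates on $A^{[s]}$. Consequently, if $Z\subset A^{[s]}$ is closed and irreducible, with generic jet $\beta$ over $L=k(Z)$, then

$$\operatorname{Der}_kL\longrightarrow R_s^N,\quad\delta\longmapsto\delta z(\beta),\quad\text{is injective and $L$-linear.}\tag{5}$$

Its source has dimension $\dim Z$.

Put $m=\operatorname{ord}_FI_X\ge1$ and $a=a(F;A,I_X^c)=k_F+1-cm$. Increasing $\ell$ only strengthens (ii), so assume $\ell>m$.

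### Step 1. The jets through $F$

Take a model $Y\to A$ on which $F$ lies. Shrink $Y$ around the generic point of $F$ so that it is affine, has étale coordinates $u_1,\dots,u_N$, and $F=\operatorname{div}(u_1)$.

Let $B=F\times\mathbb A^{N(\ell-1)}\subset Y^{[\ell]}$ be the set of jets centred on $F$. Let $C\subset A^{[\ell]}$ be the closure of its image; it is irreducible. On $Y$, a function $g\in\mathcal O(A)$ is divisible by $u_1^{\operatorname{ord}_Fg}$. Vanishing of coefficients is a closed condition, so

$$g\text{ vanishes to order at least }\min\{\ell,\operatorname{ord}_Fg\}\text{ along every jet in }C.\tag{6}$$

In particular, all jets in $C$ have centre in $\overline{\{\eta\}}$. We claim that

$$\operatorname{codim}(C,A^{[\ell]})\le k_F+1.\tag{7}$$

Lift the generic jet of $B$ to an arc $\sigma$ on $Y$ over $k(B)$. Its centre is the generic point of $F$, and $\operatorname{ord}_\sigma u_1=1$. So the Jacobian matrix $P=z_u(\sigma)$ has determinant of order $k_F$.

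The derivations $\delta$ of $k(B)$ that vanish on the subfield $k(C)$ form a space of dimension at least $\dim B-\dim C$. Each of them satisfies

$$P\,\delta u(\sigma)=\delta z(\sigma)\equiv0\pmod{t^\ell}.$$

By (5) for $Y$ and Lemma 2(a), this space has dimension at most $k_F$. Since $\dim B=N\ell-1$, we obtain (7).

### Step 2. Choosing the equations

Call an arc *admissible* if it lies on $X$, has centre $\eta$, and its truncation modulo $t^\ell$ lies in $C$.

There is an admissible arc along which $\mathcal J_X$ has finite order. Indeed, the normalised blow-up of $X$ along $\overline{\{\eta\}}$ carries a prime divisor $E_0$ with centre $\eta$. Substitute $t^\ell$ for $t$ in $\gamma_{E_0}$. The truncation of the resulting arc is the constant jet at $\eta$. This lies in $C$, being the image of the constant jet at the generic point of $F$.

Choose an admissible arc $\alpha$ for which $e=\operatorname{ord}_\alpha\mathcal J_X$ is **minimal**, and choose $(f,x,y)$ adapted to $\alpha$.

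Let $\zeta\in X$ be the image of the generic point under $\alpha$. Since $\Delta(\zeta)\ne0$, the scheme $\{f=0\}\supset X$ is smooth of dimension $d$ at $\zeta$. So only one of its irreducible components passes through $\zeta$, and that one is a component of $X$. Choose $h\in\mathcal O(A)$ vanishing on all the other components but not at $\zeta$. Then $\operatorname{ord}_\alpha h<\infty$, and

$$\text{every arc }\gamma\text{ on }A\text{ with }f(\gamma)=0\text{ and }h(\gamma)\ne0\text{ lies on }X.\tag{8}$$

Fix an integer

$$s>e+\max\{e,\ \ell,\ a,\ \operatorname{ord}_\alpha h\}.$$

### Step 3. Counting equations

By (7), the preimage of $C$ in $A^{[s]}$ is irreducible of dimension at least $Ns-k_F-1$. By (6), the first $m$ coefficients of each $f_i$ vanish on it. So the condition $f\equiv0\pmod{t^s}$ is given there by $c(s-m)$ equations.

Let $Z$ be an irreducible component of their zero set that contains the truncation of $\alpha$. Krull's height theorem gives

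$$\dim Z\ge Ns-k_F-1-c(s-m)=ds-a.\tag{9}$$

Put $L=k(Z)$, and lift the generic jet of $Z$ to an arc $\beta$ on $A$ over $L$. That jet specialises to the truncation of $\alpha$, so

$$f(\beta)\equiv0\pmod{t^s},\qquad\operatorname{ord}_\beta\Delta\le e,\qquad\operatorname{ord}_\beta h\le\operatorname{ord}_\alpha h .$$

The centre of $\beta$ lies in $\overline{\{\eta\}}$ and specialises to $\eta$. Hence it equals $\eta$.

### Step 4. Newton's method

Starting from $\beta_0=\beta$, put

$$\beta_{i+1}=\beta_i+\big(0,\,-f_y(\beta_i)^{-1}f(\beta_i)\big).$$

Suppose that $f(\beta_i)$ has order at least $r\ge s$ and that $\Delta(\beta_i)$ has order at most $e$. Then the correction has order at least $r-e>e$, so it leaves the order of $\Delta$ unchanged. By (4), $f(\beta_{i+1})$ has order at least $2(r-e)>r$.

The $\beta_i$ therefore converge $t$-adically to an arc $\gamma$ over $L$ with

$$f(\gamma)=0,\qquad x(\gamma)=x(\beta),\qquad\gamma\equiv\beta\pmod{t^{s-e}}.$$

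Since $s-e>\operatorname{ord}_\beta h$, we have $h(\gamma)\ne0$, and $\gamma$ lies on $X$ by (8). Since $s-e>\ell$, the arc $\gamma$ is admissible. The minimality of $e$ now gives

$$\operatorname{ord}_\gamma\mathcal J_X\ge e.\tag{10}$$

### Step 5. Counting derivations

Applying $\delta\in\operatorname{Der}_kL$ to $f(\beta)\equiv0\pmod{t^s}$ gives

$$f_x(\beta)\,\delta x(\beta)+f_y(\beta)\,\delta y(\beta)\equiv0\pmod{t^s}.$$

If $\delta x(\beta)\equiv0\pmod{t^s}$, then $\delta y(\beta)$ lies in the kernel of $f_y(\beta)$ on $R_s^c$. By (5) and Lemma 2(a), the map

$$\operatorname{Der}_kL\longrightarrow R_s^d,\qquad\delta\longmapsto\delta x(\beta)=\delta x(\gamma),$$

therefore has kernel of dimension at most $e$. By (9), its image has codimension at most $a+e<s$.

Lemma 2(b) provides $\delta_1,\dots,\delta_d\in\operatorname{Der}_kL$ with

$$\operatorname{ord}_t\det\big(\delta_i\,x_j(\gamma)\big)\le a+e .$$

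By Lemma 1, $\operatorname{ord}_\gamma=q\operatorname{ord}_E$ for a prime divisor $E$ over $X$ with centre $\eta$, and $q(\hat k_E+1)\le a+e$. By (10), $qj_E\ge e$. Hence

$$q\,a(E;X)\le a=a(F;A,I_X^c).$$

The other inequality in (ii) follows from (6), because $\gamma$ is admissible. This proves the Proposition, and with it the Theorem. ∎

## Appendix. Conventions

These remarks only compare (1) with [IR, Definition 2.6]. They are not used above.

**Negative values.** Definition (1) equals $\inf_Ea(E;X,\mathfrak a)$ when that infimum is nonnegative, and equals $-\infty$ otherwise. For $d=1$, [IR] imposes the same rule. The rule holds automatically if $S$ is closed and $d\ge2$, or if $S$ is a point of codimension at least two.

To see this, suppose that $E\subset Y$ has centre in $S$ and $-\infty<a(E;X,\mathfrak a)<0$. Shrink $Y$ so that $Y$ and $E$ are smooth, and so that $\mathcal J_X\mathcal O_Y$, the $\mathfrak a_i\mathcal O_Y$ and the Jacobian ideal of $Y\to X$ are powers of the ideal of $E$. In either case there is a prime divisor $D\subset E$ whose generic point maps into $S$; in the second case, this is because the fibre of $E$ over its centre has positive dimension. Blow up $D$. Then repeatedly blow up the intersection of the newest exceptional divisor with the strict transform of $E$. The $p$-th divisor has centre in $S$ and log discrepancy $p\,a(E;X,\mathfrak a)+1$, which tends to $-\infty$.

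At a point of codimension one, the rule must be imposed in every dimension, as in [NS, Definition 2.1]. For example, take $X=\{y^2=x^3\}\subset\mathbb A^3$. Exactly one divisor over $X$ is centred at the generic point of the singular line, and its log discrepancy is $-1$. The ambient infimum is $-\infty$.

**Non-exceptional divisors.** The definition in [IR] is worded with exceptional divisors. This makes no difference unless $S$ contains a smooth point of codimension one. There the non-exceptional divisor must be counted, as it is in [IR, Corollary 3.27]. Otherwise a point on a line in the plane would give $+\infty$ on the left of the formula and $1$ on the right.

**Generic points.** A "proper closed subset" is understood to contain no component of $X$. No divisor over $X$ is centred at a generic point of $X$. If $\mathfrak a$ is trivial at such a point, the minimal log discrepancy there is defined to be $0$, and the formula remains true. Indeed, $I_X$ is locally generated by $c$ members of a system of étale coordinates. So (3) gives $k_F+1\ge c\operatorname{ord}_FI_X$ for every $F$ with this centre, with equality for the blow-up of $X$.
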